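\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bases of Poincar\'e series]{Bases of Poincar\'e series on modular curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwaniec asked for a basis of the space of cusp forms that consists of Poincar\'e series. We give one in closed form on $\G_0(N)$, for every squarefree $N$ and every even weight $k\ge2$. When $N$ is odd, it consists of the first $\dim S_{(k-1)d+1}(\SL(\Z))$ Poincar\'e series at the cusp of width $d$, for each $d\mid N$. For an arbitrary subgroup of finite index, we reduce the problem to modular forms of weight one. At every squarefree level we also obtain canonical bases of weakly holomorphic forms, together with their Zagier duality and their generating function.
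\end{abstract}
\maketitle

\section{Introduction}

Poincar\'e series span every space of cusp forms of weight at least $2$. There are infinitely many of them, and it is hard to tell from their definition which ones are linearly independent. Iwaniec \cite[\S3.3]{Iw} lists three open problems about them: to find all their linear relations, to construct a basis consisting of Poincar\'e series, and to decide which of them vanish. Rhoades \cite{Rh} answered the first in terms of weakly holomorphic modular forms. The third contains Lehmer's conjecture. This paper concerns the second.

For $\SL(\Z)$, Petersson \cite{Pe} showed that the first $\dim S_k$ Poincar\'e series form a basis, and the same holds for any group of genus zero. Meneses \cite{Me} extended this to vector-valued forms of weight $2$, and noted that in arbitrary genus even the scalar problem is unsettled. The obstacle is the presence of special divisors. In weight $2$, the first $g$ series at $\infty$ form a basis exactly when $\infty$ is not a Weierstrass point of the modular curve. Atkin \cite{At} showed that $\infty$ is a Weierstrass point of $X_0(N)$ for most $N$ that are not squarefree. Ogg \cite{Ogg} proved that it is not one when $N=pM$, where $p\nmid M$ is prime and $X_0(M)$ has genus zero. Ahlgren, Masri and Rouse \cite{AMR} and Dicks \cite{Di} obtained analogues in higher weight. These give a basis at level $pM$ when $p$ is large in terms of $k$ and $S_k(\G_0(M))=0$. For a single pair $(k,N)$ one can of course extract a basis by computing $S_k(\G_0(N))$, but we know of no earlier formula that covers all squarefree levels.

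We obtain such a formula by distributing the Poincar\'e series over all the cusps.

Let $\G\subset\SL(\Z)$ have finite index and contain $-I$, and let $\vartheta$ be a unitary multiplier system of real weight $k$ for $\G$. We write $M_k^!(\G,\vartheta)\supset M_k(\G,\vartheta)\supset S_k(\G,\vartheta)$ for the spaces of weakly holomorphic, holomorphic and cusp forms. We abbreviate $\G_0(N)$ to $N$ and omit a trivial $\vartheta$. For each cusp $\fa$, of width $h_\fa$, fix $\sigma_\fa\in\SL(\Z)$ with $\sigma_\fa\infty=\fa$. With $q^x=e^{2\pi ix\tau}$, every $f\in M_k^!(\G,\vartheta)$ has expansions
\begin{equation}\label{expansion}
f|_k\sigma_\fa=\sum_x c_f(\fa,x)q^x .
\end{equation}
Here $x$ runs through a coset of $h_\fa^{-1}\Z$ in $\R$ that does not depend on $f$. We call such a pair $(\fa,x)$ an \emph{index}, and $x$ its \emph{exponent}. For $k\ge2$, each index with $x>0$ has a Poincar\'e series $P_{\fa,x}\in S_k(\G,\vartheta)$, whose definition is recalled in Section 2.

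If $N$ is squarefree, then $\G_0(N)$ has exactly one cusp $\fc_d$ of width $d$ for each $d\mid N$, and no others. We put $P_{d,m}:=P_{\fc_d,m/d}$. For $t\in\Z$, define
\begin{equation}\label{defs}
s(t):=\begin{cases}
\lfloor t/12\rfloor-1,&\text{if }t\equiv1\pmod{12},\\
\lfloor t/12\rfloor+1,&\text{if }t\equiv-1\pmod{12},\\
\lfloor t/12\rfloor,&\text{otherwise},
\end{cases}
\end{equation}
and let $s_k(d):=s((k-1)d)$. For odd $t\ge3$, the number $s(t)$ is $\dim S_{t+1}(\SL(\Z))$.

\begin{thm}[\emph{basis theorem}]\label{main}
Let $N$ be squarefree and let $k\ge2$ be even. Then the Poincar\'e series
$$P_{d,m}\qquad(d\mid N,\quad 1\le m\le s_k(d))$$
form a basis of $S_k(N)$.
\end{thm}

The number of series taken at a cusp depends on its width and on the weight, but not on $N$.

\begin{cor}\label{cor}
Let $N$ be squarefree and let $k\ge2$ be even.
\begin{enumerate}
\item The coefficients $c_f(\fc_d,m/d)$ with $d\mid N$ and $1\le m\le s_k(d)$ can be prescribed arbitrarily, and they determine $f\in S_k(N)$.
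\item The first $s_k(N)$ Poincar\'e series at $\infty$ are linearly independent.
\item The effective divisor $\sum_{1<d\mid N}s(d)\,\fc_d$ on $X_0(N)$ is non-special, and its degree is the genus.
\end{enumerate}
\end{cor}

\begin{exam}
The curve $X_0(210)$ has genus $41$. Ogg's theorem does not apply to it, since $X_0(210/p)$ has positive genus for each prime $p\mid210$. In weight $2$, Theorem \ref{main} takes no series at the cusps of width at most $10$, and takes the following numbers at the others:
$$\begin{array}{c|ccccccccc}
d&14&15&21&30&35&42&70&105&210\\ \hline
s_2(d)&1&1&1&2&3&3&5&8&17
\end{array}$$
\end{exam}

The two exceptional cases of \eqref{defs} come from modular forms of weight one, by a mechanism that works for every $\G$. Let $\eta$ be the Dedekind eta function, and let $\nu^t$ be the multiplier system of $\eta^{2t}$. Put
\begin{equation}\label{kappa}
\kappa:=\frac{k-1}{12},\qquad \psi:=\vartheta\,\nu^{1-k}.
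\end{equation}
Then $\psi$ is a multiplier system of weight one, that is, an odd character of $\G$.

Let $<$ be an ordering of the cusps. The \emph{leading index} of a form $f\ne0$ is the pair $(\fa,x)$ in which $x$ is the least exponent occurring in any of the expansions \eqref{expansion}, and $\fa$ is the first cusp at which it occurs. For a space $U$ of forms, $\Lambda_<(U)$ denotes the set of leading indices of its nonzero elements.

\begin{thm}[\emph{exchange formula}]\label{exchange}
Let $k\ge2$, and let $<$ and $<'$ be any two orderings of the cusps of $\G$. Let $I$ be the set of indices $(\fa,x)$ that satisfy one of the conditions
\begin{align*}
0<x\le\kappa\quad&\text{and}\quad(\fa,\kappa-x)\notin\Lambda_{<'}(M_1(\G,\bar\psi)),\\
x>\kappa\quad&\text{and}\quad(\fa,x-\kappa)\in\Lambda_{<}(M_1(\G,\psi)).
\end{align*}
Then the series $P_{\fa,x}$ with $(\fa,x)\in I$ form a basis of $S_k(\G,\vartheta)$. If $<'$ is the reverse of $<$, then $I=\Lambda_<(S_k(\G,\vartheta))$.
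\end{thm}

For trivial $\vartheta$, the six spaces $M_1(\G,\nu^r)$, with $r$ odd modulo $12$, therefore give a basis in all even weights at once.

The next theorem trades a squarefree factor of the level for an increase in the weight. Let $\G=\G_0(L)$, and suppose that $\psi$ is trivial on $\G(R)$ for some multiple $R$ of $L$. For $d$ prime to $R$, put $V_d=\sm d&0\\0&1\esm$ and
\begin{equation}\label{twist}
\psi_d(\gamma):=\psi(V_d^{-1}\gamma V_d\bmod R),\qquad k_d:=(k-1)d+1,\qquad \vartheta_d:=\psi_d\,\nu^{k_d-1}.
\end{equation}
If $k$ is an integer and $\vartheta$ is a Dirichlet character modulo $L$, then one can take $R=12L$, and $\vartheta_d=\vartheta$ by \eqref{nud} below.

Let $M$ be squarefree and prime to $R$. In Lemma \ref{cusps} we label the cusps of $\G_0(LM)$ as $[\fa,d]$, where $\fa$ is a cusp of $\G_0(L)$ and $d\mid M$. Fix an ordering $<$ of the cusps $\fa$. We order the cusps $[\fa,d]$ first by increasing $d$ and then by $\fa$. The resulting ordering is called $<$ if the given ordering of the $\fa$ is used, and $<'$ if its reverse is used.

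\begin{thm}[\emph{level reduction}]\label{reduction}
In this situation, with $k\ge2$, a basis of $S_k(LM,\vartheta)$ is formed by the series
$$P_{[\fa,d],\,x/d}\qquad\bigl(d\mid M,\quad(\fa,x)\in\Lambda_<(S_{k_d}(L,\vartheta_d)),\quad x\ne d\kappa\bigr),$$
together with the series $P_{\fb,\kappa}$ for which $(\fb,\kappa)$ is an index and $(\fb,0)\notin\Lambda_{<'}(M_1(LM,\bar\psi))$.

If $\vartheta$ is trivial and $12\nmid(k-1)L$, then there are no series of the second kind.
\end{thm}

\begin{rmk}
(1) The series of the second kind are determined by the constant terms of the Eisenstein series of weight one. If $X_0(L)$ has genus zero, then $\Lambda_<(S_{k_d}(L,\vartheta_d))$ consists of the first $\dim S_{k_d}(L,\vartheta_d)$ indices of positive exponent, by the Riemann--Roch theorem.

(2) Every $N$ factors as $LM$, where $M$ is the product of the primes $p\ge5$ that divide $N$ exactly once. For trivial $\vartheta$, one finite computation at level $L$ gives the series of the first kind for all $M$ and all $k$. We do not have a closed formula for general $L$. Our bases use several cusps, and we do not decide whether $\infty$ can be a Weierstrass point of $X_0(N)$ for squarefree $N$.

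(3) For $k=2$ and $d=p$ we have $k_d=p+1$. This is the weight in Serre's congruence between $S_2(p)$ and $S_{p+1}(\SL(\Z))$ \cite{Se}. Our proof stays in characteristic zero, so it can treat the primes of $M$ one after another.

(4) Two ideas in the proof are known from other settings. Shifting the weight by a power of $\eta$, and the special role of weight one, are familiar for vector-valued modular forms \cite{BG,CF}. Lemma \ref{descent} is a version of the fact that a newform of weight one cannot be special at a prime. That fact follows from the formula $a_p^2=\chi(p)p^{k-2}$ of \cite{AL,Li}, or from \cite{DS}.
\end{rmk}

The numbers $s_k(d)$ make sense in every even weight, and they also govern the weakly holomorphic forms. We write $\sigma_d$ for $\sigma_{\fc_d}$.

\begin{thm}\label{grid}
Let $N$ be squarefree and let $k$ be any even integer.
\begin{enumerate}
\item For each $d\mid N$ and each integer $m\le s_k(d)$, there is a unique $f_{k,d,m}\in M_k^!(N)$ whose expansions have the form
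$$f_{k,d,m}|_k\sigma_e=\delta_{d,e}\,q^{m/d}+\sum_{n>s_k(e)}a_k(d,m;e,n)\,q^{n/e}\qquad(e\mid N).$$
These forms are a basis of $M_k^!(N)$.
\item For $m\le s_k(d)$ and $n>s_k(e)$, we have
$$e\,a_k(d,m;e,n)=-d\,a_{2-k}(e,-n;d,-m).$$
\item If $k\ge2$, $n\ge1$ and $n>s_k(e)$, then
$$\frac{n^{k-1}}{e^k}P_{e,n}=\sum_{d\mid N}\ \sum_{1\le m\le s_k(d)}\overline{a_k(d,m;e,n)}\ \frac{m^{k-1}}{d^k}P_{d,m}.$$
These relations span all linear relations among the series $P_{e,n}$.
\end{enumerate}
\end{thm}

Finitely many of the forms $f_{k,d,m}$ and $f_{2-k,d,m}$ determine all the others. Let $j$ be the modular invariant, and put
$$D_k:=\{(d,m): d\mid N,\ s_k(d)-d<m\le s_k(d)\}.$$

\begin{thm}\label{gen}
Let $N$ be squarefree, let $k$ be even and let $e\mid N$. With $q_2^x=e^{2\pi ix\tau_2}$, we have the identity of Laurent series in $q_2^{1/e}$
\begin{multline*}
\sum_{n\le s_k(e)}f_{k,e,n}(\tau_1)\,q_2^{-n/e}\\
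=\frac{1}{j(\tau_2)-j(\tau_1)}\sum_{(d,m)\in D_k}\frac ed\,f_{k,d,m}(\tau_1)\,\bigl(f_{2-k,d,-m-d}|_{2-k}\sigma_e\bigr)(\tau_2).
\end{multline*}
\end{thm}

\begin{rmk}
For $N=1$, this is the formula of Asai, Kaneko and Ninomiya \cite{AKN} and of Duke and Jenkins \cite{DJ}. In positive genus, Jenkins and Molnar \cite{JM} and Jeon, Kang and Kim \cite{JKK} found dualities and generating functions for forms with a pole only at $\infty$. As in those papers, we derive the duality from the residue theorem and the generating function from a recursion. Bantay and Gannon \cite{BG} have a formula of the same shape for vector-valued functions, once suitable exponents are known. The new input here is the explicit exponents $s_k(d)$.
\end{rmk}

Section 2 collects the facts we need about Poincar\'e series and the residue pairing. Section 3 proves the exchange formula. Section 4 determines the cusp forms of weight one and level $LM$, and Section 5 deduces Theorems \ref{reduction} and \ref{main}. Theorems \ref{grid} and \ref{gen} are proved in Sections 6 and 7.

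\section{Poincar\'e series and the residue pairing}

For a real matrix $\gamma=\sm a&b\\c&d\esm$ of positive determinant, we put
$$(f|_k\gamma)(\tau)=(\det\gamma)^{k/2}(c\tau+d)^{-k}f(\gamma\tau),$$
using the principal branch. Positive scalar matrices act trivially. Let $T=\sm1&1\\0&1\esm$. For $f\ne0$, let $\ord_\fa f$ be the least $x$ with $c_f(\fa,x)\ne0$. Thus orders are measured in $q$, and not in the local parameter $q^{1/h_\fa}$. The leading index of $f$ depends only on the numbers $\ord_\fa f$.

Let $k\ge2$, and let $(\fa,x)$ be an index with $x>0$. Define $\phi$ by $\phi|_k\sigma_\fa=q^x$. If $\G_\fa$ is the stabilizer of $\fa$, then
$$P_{\fa,x}:=\sum_{\gamma\in\G_\fa\backslash\G}\vartheta(\gamma)^{-1}\phi|_k\gamma,$$
where Hecke's convergence factor is used when $k=2$. Petersson's formula (see \cite[Chapter 3]{Iw}, and \cite{Me} for $k=2$) states that
\begin{equation}\label{petersson}
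\langle f,P_{\fa,x}\rangle=\frac{h_\fa\,\G(k-1)}{(4\pi x)^{k-1}}\,c_f(\fa,x)\qquad(f\in S_k(\G,\vartheta)).
\end{equation}
So a family of Poincar\'e series is a basis if and only if the corresponding coefficient functionals are a basis of the dual space.

\begin{lem}\label{echelon}
Let $U\subset M_k^!(\G,\vartheta)$ be finite dimensional. Order the indices by exponent, breaking ties in any way. Let $J$ be the set of indices at which some $f\in U$ has its first nonzero coefficient. Then the functionals $f\mapsto c_f(\fa,x)$ with $(\fa,x)\in J$ are a basis of the dual of $U$. In particular, $|J|=\dim U$.
\end{lem}

\begin{proof}
For each element of $J$, choose a form that starts there. These forms are linearly independent, so $J$ is finite. The functionals take a triangular matrix of values on them, with nonzero diagonal, and are therefore independent. They span the dual because no nonzero $f\in U$ is annihilated by all of them.
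\end{proof}

For an integer $w$, a unitary character $\psi$ with $\psi(-I)=(-1)^w$, and forms $g\in M_w^!(\G,\psi)$ and $F\in M_{2-w}^!(\G,\bar\psi)$, the residue theorem for $gF\,d\tau$ gives
\begin{equation}\label{residue}
\sum_\fa h_\fa\sum_xc_g(\fa,x)\,c_F(\fa,-x)=0.
\end{equation}
We need the converse, which is a standard form of Serre duality (compare \cite[Theorem 3.1]{Bo}).

\begin{lem}\label{serre}
Fix a real number $t_\fa$ for each cusp, and let
$$U=\{g\in M_w^!(\G,\psi):c_g(\fa,x)=0\text{ whenever }x\le t_\fa\}.$$
Let $b(\fa,x)$ be a finitely supported family of complex numbers, defined on the indices with $x>t_\fa$. The following are equivalent.
\begin{enumerate}
\item $\sum_{\fa,x}h_\fa\, b(\fa,x)c_g(\fa,x)=0$ for all $g\in U$.
\item Some $F\in M_{2-w}^!(\G,\bar\psi)$ has $c_F(\fa,-x)=b(\fa,x)$ whenever $x>t_\fa$.
\end{enumerate}
\end{lem}

\begin{proof}
On the compact modular curve, let $\mathcal L$ be the line bundle of forms of weight $w$ and character $\psi$ whose exponents at each $\fa$ are $>t_\fa$. Then $U=H^0(\mathcal L)$. Let $\mathcal L'$ be the line bundle of forms of weight $2-w$ and character $\bar\psi$ whose exponents at each $\fa$ are $\ge-t_\fa$.

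The map $(g,F)\mapsto gF\,d\tau$ identifies $\mathcal L\otimes\mathcal L'$ with the canonical bundle. Indeed, at a cusp the two least allowed exponents add up to $1/h_\fa$. At an elliptic point of order $e$, local generators of the two bundles vanish in $\tau$ to orders between $0$ and $e-1$. The sum of these orders is $-1$ modulo $e$, so it equals $e-1$.

The family $b$ prescribes principal parts for a meromorphic section of $\mathcal L'$. By Serre duality, such a section exists exactly when the residue pairing of $b$ with $H^0(\mathcal L)$ vanishes. This is condition (1).
\end{proof}

\section{Proof of the exchange formula}

The form $\eta^{2k-2}$ has no zeros in the upper half plane, and it has order $\kappa$ at every cusp. Hence $g\mapsto\eta^{2k-2}g$ is a bijection from $M_1^!(\G,\psi)$ to $M_k^!(\G,\vartheta)$ that adds $\kappa$ to every $\ord_\fa$. It maps
$$U:=\{g\in M_1^!(\G,\psi):c_g(\fa,y)=0\text{ whenever }y\le-\kappa\}$$
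onto $S_k(\G,\vartheta)$.

\begin{proof}[Proof of Theorem \ref{exchange}]
We order the indices of $M_1^!(\G,\psi)$ by exponent. Ties are broken by $<$ if the exponent is positive, and by the reverse of $<'$ otherwise. Call this ordering $\prec$, and let $J$ be the set of first indices of the nonzero elements of $U$.

The first index of a form depends only on its orders at the cusps. So the translate of $J$ by $\kappa$ is the set of first indices of $S_k(\G,\vartheta)$ for the translated ordering. By Lemma \ref{echelon} and \eqref{petersson}, it indexes a basis of Poincar\'e series. If $<'$ is the reverse of $<$, it equals $\Lambda_<(S_k(\G,\vartheta))$. It remains to show that this translate is $I$.

Suppose first that $y>0$. A form with first index $(\fa,y)$ is holomorphic at all cusps, and $M_1(\G,\psi)\subset U$. Therefore $(\fa,y)\in J$ if and only if $(\fa,y)\in\Lambda_<(M_1(\G,\psi))$.

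Now suppose that $-\kappa<y\le0$. Then $(\fa,y)\notin J$ if and only if the functional $c_g(\fa,y)$ on $U$ is a linear combination of the finitely many functionals $c_g(\fb,y')$ with $y'>-\kappa$ and $(\fb,y')\prec(\fa,y)$. Apply Lemma \ref{serre} with $w=1$ and all $t_\fb=-\kappa$. Such a relation exists if and only if some $F\in M_1^!(\G,\bar\psi)$ satisfies
$$c_F(\fa,-y)\ne0,\qquad c_F(\fb,-y')=0\quad\text{for all }(\fb,y')\succ(\fa,y).$$
The indices $(\fb,y')\succ(\fa,y)$ are those with $y'>y$, and those with $y'=y$ and $\fb<'\fa$. So the displayed condition says that $F$ has leading index $(\fa,-y)$ with respect to $<'$. Since $-y\ge0$, such an $F$ lies in $M_1(\G,\bar\psi)$. Thus $(\fa,y)\in J$ if and only if $(\fa,-y)\notin\Lambda_{<'}(M_1(\G,\bar\psi))$.

Putting $x=y+\kappa$ in the two cases gives the two conditions that define $I$.
\end{proof}

\section{Cusp forms of weight one on $\G_0(L)$ and $\G_0(LM)$}

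In this section, $\psi$ is any odd character of $\G_0(L)$ that is trivial on $\G(R)$, where $L\mid R$. The integer $M$ is squarefree and prime to $R$, and all slash operators have weight one.

For $d$ prime to $R$, the matrix $V_d$ normalizes the image of $\G_0(L)$ in $\SL(\Z/R\Z)$. So the character $\psi_d$ of \eqref{twist} is well defined, and $(\psi_d)_{d'}=\psi_{dd'}$. For $\gamma\in\G_0(Ld)$ we have $V_d\gamma V_d^{-1}\in\G_0(L)$. Consequently
\begin{equation}\label{old}
g\in S_1(L,\psi_d)\quad\Longrightarrow\quad g|V_d\in S_1(Ld,\psi),
\end{equation}
and likewise for weakly holomorphic forms.

The character $\nu$ of $\SL(\Z)$ has order $12$ and is trivial on $\G(12)$. A character of $\SL(\Z)$ is determined by its value at $T$. If $(d,6)=1$, then $V_d^{-1}TV_d\equiv T^d\pmod{12}$, and hence
\begin{equation}\label{nud}
\nu_d=\nu^d.
\end{equation}
Conjugation by $V_d$ fixes the diagonal entries of a matrix, so it leaves Dirichlet characters unchanged.

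We will show that the forms \eqref{old} span $S_1(LM,\psi)$.

\begin{lem}\label{descent}
For any prime $p\nmid R$, we have
$$\dim S_1(Lp,\psi)\le\dim S_1(L,\psi)+\dim S_1(L,\psi_p).$$
\end{lem}

\begin{proof}
Let $g\in S_1(Lp,\psi)$. The form $g^\flat:=g|V_p^{-1}=p^{-1/2}g(\tau/p)$ has character $\psi_p$ on $\G_0(L)\cap\G^0(p)$, where $\G^0(p)$ is the group of matrices whose upper right entry is divisible by $p$. Choose
$$\omega=\begin{pmatrix}a_1&a_2\\a_3&a_4\end{pmatrix}\in\G(R),\qquad\omega\equiv\begin{pmatrix}0&-1\\1&0\end{pmatrix}\pmod p.$$
The right cosets of $\G_0(Lp)$ in $\G_0(L)$ are classified by the bottom row in $\mathbb P^1(\mathbb F_p)$. They are represented by $I$ and the $\omega T^{Rb}$ with $0\le b<p$. The right cosets of $\G_0(L)\cap\G^0(p)$ are classified by the top row, and are represented by $\omega$ and the $T^{Rb}$. All these matrices lie in $\G(R)$. We therefore have two traces
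\begin{align*}
A(g)&:=g+\sum_{b=0}^{p-1}g|\omega T^{Rb}\in S_1(L,\psi),\\
B(g)&:=g^\flat|\omega+\sum_{b=0}^{p-1}g^\flat|T^{Rb}\in S_1(L,\psi_p).
\end{align*}
It suffices to prove that $A(g)=B(g)=0$ implies $g=0$.

Write
$$g=\sum_{x\in R^{-1}\Z}\alpha(x)q^x,\qquad g|\omega=\sum_{x\in(Rp)^{-1}\Z}\beta(x)q^x.$$
The equation $A(g)=0$ says that
\begin{equation}\label{traceA}
\alpha(x)+p\beta(x)=0\qquad(x\in R^{-1}\Z).
\end{equation}

Next, let $\omega'=\sm a_1/p&a_2\\a_3&pa_4\esm\in\G_0(L)$, so that $pV_p^{-1}\omega=\omega'V_p$. The bottom rows of $\omega$ and $\omega'$ agree modulo $p$. Hence $\omega'\in\G_0(Lp)\omega$, and $g|\omega'=\zeta\,g|\omega$ for a root of unity $\zeta$. It follows that $g^\flat|\omega=\zeta\,g|\omega V_p$, and so
$$p^{-1/2}B(g)=\zeta\sum_{x\in(Rp)^{-1}\Z}\beta(x)q^{px}+\sum_{y\in R^{-1}\Z}\alpha(py)q^y.$$
For $x\in R^{-1}\Z$, the coefficient of $q^{px}$ gives $\zeta\beta(x)+\alpha(p^2x)=0$. Together with \eqref{traceA}, this yields
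\begin{equation}\label{shrink}
\alpha(p^2x)=\frac{\zeta}{p}\,\alpha(x)\qquad(x\in R^{-1}\Z).
\end{equation}

Let $\Delta=\eta^{24}$. Since $g$ is modular on $\G(Rp)$, the form $(g\Delta)(Rp\tau)$ lies in $S_{13}(\G_1(R^2p^2))$. This space has a basis with integral Fourier coefficients \cite[Theorem 3.52]{Sh}, and $\Delta^{-1}$ has integral coefficients. So all the $\alpha(x)$ lie in one finitely generated additive subgroup of $\C$. If $\zeta^r=1$, then \eqref{shrink} gives $\alpha(x)=p^{ri}\alpha(p^{2ri}x)$ for every $i\ge1$. In a free abelian group of finite rank, only $0$ is divisible by every power of $p$. Thus $g=0$.
\end{proof}

Applying the lemma with $(LM/p,RM/p)$ in place of $(L,R)$, and using induction on the number of primes $p\mid M$, we obtain
\begin{equation}\label{dimbound}
\dim S_1(LM,\psi)\le\sum_{d\mid M}\dim S_1(L,\psi_d).
\end{equation}

We now locate the leading indices of the forms \eqref{old}. A cusp $a/c$ of $\G_0(LM)$, written in lowest terms, is said to have \emph{type} $M/(c,M)$.

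\begin{lem}\label{cusps}
Let $d\mid M$.
\begin{enumerate}
\item The map $a/c\mapsto da/c$ is a bijection from the cusps of $\G_0(LM)$ of type $d$ to the cusps of $\G_0(L)$. The preimage of $\fa$, denoted by $[\fa,d]$, has width $dh_\fa$.
\item If $0\ne g\in M_1^!(L,\psi_d)$ and $a/c$ has type $e$, then
$$\ord_{a/c}(g|V_d)=\frac{d}{(d,e)^2}\,\ord_{da/c}\,g.$$
\item The pair $([\fa,d],y/d)$ is an index of $M_1^!(LM,\psi)$ if and only if $(\fa,y)$ is an index of $M_1^!(L,\psi_d)$.
\end{enumerate}
\end{lem}

\begin{proof}
Recall that the cusps $a/c$ of $\G_0(N)$ are classified by the divisor $\delta=(c,N)$ and the unit $ac/\delta$ modulo $(\delta,N/\delta)$. The width is $N/(N,c^2)$.

Let $a/c$ have type $d$, and put $\delta=(c,L)$. Its invariants at level $LM$ are $\delta M/d$ and $u=acd/(\delta M)$ modulo $(\delta,L/\delta)$. Since $(d,c)=1$, the fraction $da/c$ is in lowest terms. Its invariants at level $L$ are $\delta$ and $Mu$. As $M$ is prime to $L$, this gives the bijection, and the formula for the width completes (1).

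For (2), let $\sigma\in\SL(\Z)$ have first column $(a,c)^t$. Then $V_d\sigma=\sigma'\sm v&*\\0&d/v\esm$, where $\sigma'\in\SL(\Z)$, $\sigma'\infty=da/c$ and $v=(d,c)=d/(d,e)$. The triangular factor multiplies exponents by $v^2/d=d/(d,e)^2$.

For (3), take any nonzero $g\in M_1^!(L,\psi_d)$. One exists by the Riemann--Roch theorem. By (2), the two sets of numbers $y$ in question both contain $\ord_\fa g$. By (1), both are cosets of $h_\fa^{-1}\Z$.
\end{proof}

\begin{prop}\label{weightone}
Take any ordering of the cusps of $\G_0(L)$, and order the cusps $[\fa,d]$ first by increasing $d$ and then by $\fa$. Then
$$S_1(LM,\psi)=\bigoplus_{d\mid M}S_1(L,\psi_d)|V_d,$$
and
$$\Lambda(S_1(LM,\psi))=\bigl\{([\fa,d],y/d):d\mid M,\ (\fa,y)\in\Lambda(S_1(L,\psi_d))\bigr\}.$$
\end{prop}

\begin{proof}
Let $g\in S_1(L,\psi_d)$ have leading index $(\fa,y)$, so that $y>0$. By Lemma \ref{cusps} (2), the order of $g|V_d$ is at least $y/d$ at every cusp. It is strictly larger at a cusp of type $e<d$, because $(d,e)<d$. At $[\fb,d]$ it equals $(\ord_\fb g)/d$. Hence $g|V_d$ has leading index $([\fa,d],y/d)$.

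By Lemma \ref{echelon}, we get $\sum_{d\mid M}\dim S_1(L,\psi_d)$ distinct leading indices in this way. By \eqref{dimbound} there are no others, and the corresponding forms $g|V_d$ are a basis.
\end{proof}

\section{Bases of Poincar\'e series on $\G_0(N)$}

\begin{proof}[Proof of Theorem \ref{reduction}]
Let $I$ be the set of Theorem \ref{exchange} for $S_k(LM,\vartheta)$, with the orderings $<$ and $<'$ of the cusps $[\fa,d]$. Its elements of exponent $\kappa$ give the series of the second kind.

We also apply Theorem \ref{exchange} to $S_{k_d}(L,\vartheta_d)$, with the ordering $<$ and its reverse. For this space, the data \eqref{kappa} are $d\kappa$ and $\psi_d$, and the resulting set is $I_d:=\Lambda_<(S_{k_d}(L,\vartheta_d))$.

By Lemma \ref{cusps} (3), the map $(\fa,x)\mapsto([\fa,d],x/d)$ is a bijection from the indices of $M_{k_d}^!(L,\vartheta_d)$ to the indices of $M_k^!(LM,\vartheta)$ at the cusps of type $d$. Let $x>0$ and $x\ne d\kappa$. Then the conditions for $(\fa,x)\in I_d$ and for $([\fa,d],x/d)\in I$ involve only leading indices of positive exponent in weight one. These are the leading indices of cusp forms. Proposition \ref{weightone}, applied to $\psi$ with the ordering $<$ and to $\bar\psi$ with its reverse, now shows that
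$$([\fa,d],x/d)\in I\quad\Longleftrightarrow\quad(\fa,x)\in I_d.$$
This gives the series of the first kind.

Finally, if $\vartheta$ is trivial, then $([\fa,d],\kappa)$ is an index only when $12\mid(k-1)dh_\fa$. Here $h_\fa\mid L$. Moreover, $\psi(T^R)=1$ gives $12\mid(k-1)R$, and $d$ is prime to $R$. So this can happen only if $12\mid(k-1)L$.
\end{proof}

At squarefree level, the forms of weight one can be written down. From now on we order the cusps $\fc_d$ by increasing width.

\begin{lem}\label{etas}
Let $N$ be squarefree and let $r$ be odd. Then the forms
$$\eta(d\tau)^2\qquad(d\mid N,\quad rd\equiv1\ (\mathrm{mod}\ 12))$$
are a basis of $M_1(N,\nu^r)$. They satisfy
\begin{equation}\label{etaord}
\ord_{\fc_e}\eta(d\tau)^2=\frac{d}{12(d,e)^2}.
\end{equation}
The leading indices of $M_1(N,\nu^r)$ are the pairs $(\fc_d,\frac1{12d})$ for the same values of $d$.
\end{lem}

\begin{proof}
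The exponents at $\fc_e$ lie in $r/12+e^{-1}\Z$. This set does not contain $0$, because $4\nmid re$. So every holomorphic form in question is a cusp form.

We first treat level $6$, where the index is $12$ and the widths are $1,2,3,6$. For a nonzero $g\in M_1(6,\nu^r)$, the valence formula gives
$$1\ge\sum_{e\mid6}e\,\ord_{\fc_e}g\ge\sum_{e\mid6}\Bigl\{\frac{re}{12}\Bigr\},$$
where the braces denote fractional parts. For $r=1,3,5,7,9,11$, the last sum is $1,2,2,2,2,3$ respectively. Hence $r\equiv1\pmod{12}$, and $g$ has order $1/12$ at each cusp. Then $g/\eta^2$ is holomorphic on $X_0(6)$, so it is constant. Thus for every $L\mid6$, the space $S_1(L,\nu^r)$ is $\C\eta^2$ if $r\equiv1\pmod{12}$, and is zero otherwise.

For general $N$, take $L=(N,6)$, $M=N/L$ and $R=12$. The first assertion follows from Proposition \ref{weightone} and \eqref{nud}. Formula \eqref{etaord} follows from Lemma \ref{cusps} (2). Its least value is $1/(12d)$, attained exactly when $d\mid e$. This gives the leading indices.
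\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{exchange}, taking both $<$ and $<'$ to be the ordering by width. Here $\psi=\nu^{1-k}$. Fix $d\mid N$ and put $t=(k-1)d$. The indices $(\fc_d,m/d)$ with $0<m/d\le\kappa$ are those with $1\le m\le\lfloor t/12\rfloor$.

By Lemma \ref{etas}, the space $M_1(N,\bar\psi)$ has a leading index at $\fc_d$ exactly when $t\equiv1\pmod{12}$. It excludes the single value $m=(t-1)/12$. The space $M_1(N,\psi)$ has a leading index at $\fc_d$ exactly when $t\equiv-1\pmod{12}$. It adds the single value $m=(t+1)/12$. In every case we are left with $1\le m\le s(t)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (1) follows from Theorem \ref{main} and \eqref{petersson}. The Fricke involution is an automorphism of $S_k(N)$. Up to nonzero constants, it turns the $m$-th coefficient at $\fc_N=0$ into the $m$-th coefficient at $\infty$. So (2) follows from (1).

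For (3), let $D$ be the given divisor. Its degree is $\dim S_2(N)$ by (1). A holomorphic differential $f\,d\tau$ vanishes on $D$ exactly when $c_f(\fc_d,m/d)=0$ for all $d\mid N$ and $1\le m\le s(d)$. By (1), this forces $f=0$.
\end{proof}

\section{Duality between weights $k$ and $2-k$}

Let $N$ be squarefree and let $k$ be any even integer. For $d\mid N$, the integer $(k-1)d$ is not divisible by $12$. So \eqref{defs} gives
\begin{equation}\label{reflect}
s_k(d)+s_{2-k}(d)=-1.
\end{equation}

\begin{lem}\label{unique}
If $f\in M_k^!(N)$ satisfies $c_f(\fc_d,m/d)=0$ for all $d\mid N$ and all $m\le s_k(d)$, then $f=0$.
\end{lem}

\begin{proof}
Suppose that $f\ne0$, and put $g=f/\eta^{2k-2}\in M_1^!(N,\nu^{1-k})$. Its order at $\fc_e$ is at least
\begin{equation}\label{lower}
\frac{12s_k(e)+12-(k-1)e}{12e}.
\end{equation}
This number is $-1/(12e)$ if $(k-1)e\equiv1\pmod{12}$. It is $13/(12e)$ if $(k-1)e\equiv-1\pmod{12}$, and it is positive in the remaining cases.

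Let $d\mid N$ satisfy $(k-1)d\equiv1\pmod{12}$. Then $g(\tau)\eta(d\tau)^2\in M_2^!(N)$. By \eqref{etaord}, this product vanishes at every $\fc_e$ with $e\ne d$, since $de>(d,e)^2$. By \eqref{residue}, its constant term at $\fc_d$ vanishes too. This means that $c_g(\fc_d,-\frac1{12d})=0$.

Hence $g\in M_1(N,\nu^{1-k})$. By Lemma \ref{etas}, it has order $1/(12e)$ at some $\fc_e$ with $(k-1)e\equiv-1\pmod{12}$. This contradicts \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grid}]
(1) Apply Lemma \ref{serre} with $w=2-k$, the trivial character, and $t_{\fc_d}=s_{2-k}(d)/d$. The space $U$ is zero by Lemma \ref{unique} in weight $2-k$. By \eqref{reflect}, the inequality $-m>s_{2-k}(d)$ is equivalent to $m\le s_k(d)$. So every finitely supported family occurs as the coefficients $c_f(\fc_d,m/d)$, $m\le s_k(d)$, of some $f\in M_k^!(N)$. By Lemma \ref{unique} in weight $k$, this $f$ is unique.

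(2) By \eqref{reflect} we have $-n\le s_{2-k}(e)$ and $-m>s_{2-k}(d)$. Apply \eqref{residue} to $f_{k,d,m}$ and $f_{2-k,e,-n}$. At each cusp, the product of the two infinite sums in their expansions has only positive exponents, again by \eqref{reflect}. If $d=e$, the product of the two initial monomials is not constant, since $m<n$. The remaining terms give
$$e\,a_k(d,m;e,n)+d\,a_{2-k}(e,-n;d,-m)=0.$$

(3) By (1), every $f\in S_k(N)$ equals $\sum c_f(\fc_d,m/d)f_{k,d,m}$, where the sum is over $d\mid N$ and $1\le m\le s_k(d)$. Therefore
$$c_f(\fc_e,n/e)=\sum_{d,m}a_k(d,m;e,n)\,c_f(\fc_d,m/d).$$
By \eqref{petersson}, $c_f(\fc_d,m/d)=C\langle f,m^{k-1}d^{-k}P_{d,m}\rangle$, where $C>0$ depends only on $k$. This gives the stated relation. Modulo these relations, any linear relation involves only the series of Theorem \ref{main}, and so it is trivial.
\end{proof}

\section{Generating function of $f_{k,d,m}(\tau)$}

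We write $j=\sum_{i\ge-1}c(i)q^i$, where $c(-1)=1$. This expansion is the same at every cusp.

\begin{proof}[Proof of Theorem \ref{gen}]
Let $n\le s_k(e)$. By Theorem \ref{grid} (1), we can expand $jf_{k,e,n}$ in the basis by reading off its coefficients at the indices $(\fc_d,m/d)$ with $m\le s_k(d)$. The infinite sum in the expansion of $f_{k,e,n}$ contributes to these only through the term $q^{-1}$ of $j$. Thus
\begin{equation}\label{recursion}
jf_{k,e,n}=\sum_{\substack{i\ge-1\\ n+ie\le s_k(e)}}c(i)f_{k,e,n+ie}+\sum_{(d,m)\in D_k}a_k(e,n;d,m+d)f_{k,d,m}.
\end{equation}

Let $\Phi$ be the left-hand side of the identity to be proved, and let $\Sigma$ be the sum over $D_k$ on its right-hand side. Put
$$E:=\sum_{s_k(e)-e<m\le s_k(e)}f_{k,e,m}(\tau_1)\,q_2^{-(m+e)/e}.$$
Evaluate \eqref{recursion} at $\tau_1$, multiply by $q_2^{-n/e}$, and sum over $n\le s_k(e)$. The left-hand side becomes $j(\tau_1)\Phi$.

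In the first sum on the right, put $m=n+ie$. The condition $n\le s_k(e)$ excludes only the terms with $i=-1$ and $m>s_k(e)-e$. So this sum contributes $j(\tau_2)\Phi-E$.

For the second sum, Theorem \ref{grid} (2) and \eqref{reflect} give
\begin{align*}
\sum_{n\le s_k(e)}a_k(e,n;d,m+d)\,q_2^{-n/e}
&=-\frac ed\sum_{n'>s_{2-k}(e)}a_{2-k}(d,-m-d;e,n')\,q_2^{n'/e}\\
&=-\frac ed\bigl(f_{2-k,d,-m-d}|_{2-k}\sigma_e\bigr)(\tau_2)+\delta_{d,e}\,q_2^{-(m+e)/e}.
\end{align*}
So the second sum contributes $-\Sigma+E$. Adding the two contributions, we obtain $j(\tau_1)\Phi=j(\tau_2)\Phi-\Sigma$, which is the required identity.
\end{proof}

\end{document}
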